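\documentclass[reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\setlist[enumerate]{leftmargin=8mm,label={\upshape(\roman*)}}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
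\newcommand{\ii}{\mathrm{i}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\gE}{\gamma_{\mathrm{E}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\shc}{shc}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Memory and error in private continual counting]{Sharp memory and error bounds
for private continual counting via Markovian approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much memory a Gaussian matrix mechanism needs in order to
release the $n$ running sums of a private stream with optimal accuracy.
If the noise comes from an arbitrary time-dependent linear recursion with
$d\gtrsim\log n$ registers, then the least possible error is
\[
  \tfrac1\pi\bigl(\log n+\gE+\log\tfrac{16}{\pi}\bigr)
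  +\Theta\bigl(e^{-2\pi^2d/\log n}\log n\bigr)+o(1).
\]
Hence $(2\pi^2)^{-1}\log n\,(\log\log n+\cO(1))$ registers are necessary and
sufficient to come within an additive constant of the optimum.
The formula also identifies the constant term in the factorization norm of the
counting matrix, that is, in the norm of triangular truncation.
The mechanism is a sinc-Markovian approximation of the fractional kernel on a
graded mesh, and the lower bound uses sinc cardinal functions as test vectors.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}

In private continual counting, numbers $x_1,\ldots,x_n$ arrive one at a time.
After each arrival an estimate of the running sum has to be published, without
disclosing any single entry. The running sums form the vector $Ax$, where
$A=A_n\in\bbR^{n\times n}$ has ones on and below the diagonal and zeros above it.
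A \emph{Gaussian matrix mechanism}~\cite{Li} chooses a factorization $A=BC$ and
publishes
\begin{equation}\label{eq:mechanism}
  B\bigl(Cx+\sigma\|C\|_{\col}Z\bigr)=Ax+\sigma\|C\|_{\col}\,BZ .
\end{equation}
Here $Z$ is a standard Gaussian vector and $\|C\|_{\col}$ is the largest
Euclidean norm of a column of~$C$. The parameter $\sigma$ fixes the differential
privacy guarantee. The largest standard deviation of an output is
$\sigma\|B\|_{\row}\|C\|_{\col}$, with $\|B\|_{\row}$ the largest norm of a row,
so the best accuracy is given by the \emph{factorization norm}
\[
  \gamma_2(A):=\inf\{\|B\|_{\row}\|C\|_{\col} : A=BC\}.
\]

Mechanisms of this kind are used for the private training of machine learning
models~\cite{Denisov,Kairouz,MXZ}. There $x_t$ is a gradient, and every number
that the noise generator has to remember becomes a vector as large as the model.
One therefore wants both a small error and a small memory. These aims compete.
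For the accurate choice $B=C=A^{1/2}$ the noise is
\begin{equation}\label{eq:sqrt}
  (BZ)_t=\sum_{s=1}^t b_{t-s}Z_s,
  \qquad b_j:=4^{-j}\binom{2j}{j}\sim(\pi j)^{-1/2}.
\end{equation}
This is a discrete Volterra process whose kernel is the fractional kernel with
Hurst parameter zero, and each of its values involves the whole past of~$Z$.

\subsection{Previous work}

The binary tree mechanism of Dwork, Naor, Pitassi and Rothblum~\cite{DNPR} and
of Chan, Shi and Song~\cite{CSS} has error $\cO(\log n)$ and stores
$\cO(\log n)$ numbers. The order of this error is optimal, but its leading
constant is not.

The norm $\gamma_2(A)$ coincides with the norm of triangular truncation on
$n\times n$ matrices, and it was first studied in that form. Kwapie\'n and
Pe{\l}czy\'nski~\cite{KP} showed that it has order $\log n$, and Angelos, Cowen
and Narayan~\cite{ACN} found the leading term $\pi^{-1}\log n$.
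Mathias~\cite{Mathias} confined the remainder to an interval of length~$1/2$.
The factorization~\eqref{eq:sqrt} appears in work of Bennett~\cite{Bennett} and
was brought to continual counting in~\cite{FHU,HUU}. Its error is
$\pi^{-1}\log n+1.066\ldots+o(1)$. The sharpest estimates known to us are those
of Henzinger, Kalinin and Upadhyay~\cite{HKU},
\begin{equation}\label{eq:HKU}
  0.701+o(1)\le\gamma_2(A)-\pi^{-1}\log n\le0.846+o(1).
\end{equation}
For the mean square version $\gamma_{\Fr}(A)$ they obtain the constants $0.701$
and $0.748$. Their upper bounds come from a diagonal rescaling
of~\eqref{eq:sqrt}.

The trade-off between memory and error was taken up by Dvijotham, McMahan,
Pillutla, Steinke and Thakurta~\cite{DMPST}. By rational approximation of the
square root they constructed \emph{buffered linear Toeplitz} mechanisms, which
match the error of~\eqref{eq:sqrt} up to $o(1)$ with $\cO(\log^2n)$ registers.
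A recursive variant has error $(1+o(1))\gamma_2(A)$ with
$\widetilde{\cO}(\log n)$ registers. Andersson and Pagh~\cite{AP} obtained
polylogarithmic memory by merging nearby entries of $A^{1/2}$.

These works leave two questions open. How many registers does a nearly optimal
mechanism need? And what is the constant term in~\eqref{eq:HKU}? To our
knowledge, no memory lower bound that matches a construction and applies to all
linear noise generators has been available.

Our tool comes from the numerical analysis of stochastic Volterra equations.
A fractional kernel is a mixture of exponentials, so the associated process is a
superposition of Markov processes~\cite{CC}. Corneille, Kirchner and Pezzoli
Frigerio~\cite{CKP} discretize this mixture by a sinc quadrature~\cite{Stenger},
that is, by the trapezoidal rule with step size $h$ in the logarithm of the
rate. Their infinite rule has relative error $\cO(e^{-(\pi^2-\delta)/h})$, for
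any $\delta\in(0,\pi^2)$, \emph{uniformly over all time scales}
\cite[Proposition~4.1]{CKP}. They use it to prove that Markovian approximations
converge in H\"older norms.

\subsection{Contributions}

We answer both questions. Let $\gamma_2(n,d)$ be the least error of a
factorization whose noise can be generated by a linear recursion with $d$
registers. No Toeplitz or other structure is assumed.
Theorem~\ref{thm:main} states that, for every fixed $\beta>0$ and all
$d\ge\beta\log n$,
\begin{equation}\label{eq:intro-main}
  \gamma_2(n,d)=\frac{\log n+\gE+\log(16/\pi)}{\pi}
  +\Theta\bigl(e^{-2\pi^2d/\log n}\log n\bigr)
  +\cO\Bigl(\frac{(\log\log n)^2}{\log n}\Bigr),
\end{equation}
where $\gE$ is Euler's constant. The same formula holds for the mean square
error. It has two consequences.

First, the constant term of both $\gamma_2(A)$ and $\gamma_{\Fr}(A)$ equals
$0.70189\ldots$, which closes the gap in~\eqref{eq:HKU}
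(Corollary~\ref{cor:constant}). Second, memory has a sharp threshold at
\[
  d=\frac{\log n\,\log\log n}{2\pi^2},
\]
with a window of width $\cO(\log n)$ (Corollary~\ref{cor:threshold}). Above the
window, an explicit mechanism comes within $o(1)$ of $\gamma_2(A)$. Compared
with~\cite{DMPST}, it has both a smaller error and a smaller memory. Below the
window, the excess error of every linear generator tends to infinity. We also
show that an error of order $\log n$ requires $d\gtrsim\log n$
(Corollary~\ref{cor:lower}), so the memory of the binary tree has the optimal
order.

The mechanism is the sinc-Markovian approximation of~\cite{CKP}, combined with
three observations. The trapezoidal and midpoint sinc rules factor the
integration operator exactly, which gives control of~$C$ as well as~$B$. The
quadrature error oscillates in logarithmic time, so only its square accumulates
in the norms. Finally, a mesh of Chebyshev type lowers the constant term to its
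optimal value. For the lower bound we show that a nearly optimal covariance is
close to $(AA^\top)^{1/2}$. Sinc cardinal functions then detect more correlation
between its past and its future than $d$ registers can carry.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the notation and the memory model.
Section~\ref{sec:lower} proves the lower bound for general factorizations.
In Section~\ref{sec:sinc} we study the two sinc rules and their truncation.
Section~\ref{sec:markov} builds the mechanism and derives the main results.
Two appendices contain elementary computations.


\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural, $\bbN_0:=\{0,1,2,\ldots\}$, and $y_+:=\max\{y,0\}$.
Throughout the paper,
\[
  \ell:=\log n,\qquad
  \lambda_n:=\ell+\gE+\log\frac{16}{\pi},\qquad
  \eps_n:=\frac{(\log\ell)^2}{\ell}.
\]
We write $\|\cdot\|$ for the Euclidean norm and the induced operator norm, and
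$\|\cdot\|_{\Fr}$ for the Frobenius norm. For symmetric matrices, $X\succeq Y$
means that $X-Y$ is positive semidefinite. We put
\[
  \sinc\zeta:=\frac{\sin\pi\zeta}{\pi\zeta},\qquad
  \shc x:=\frac{\sinh x}{x},
\]
both with value $1$ at the origin. The constants implied by $\lesssim$ and $\cO$
are absolute in Section~\ref{sec:lower} and in the appendices. They may depend on
the parameter $h_0$ in Section~\ref{sec:sinc} and on $\beta$ in
Section~\ref{sec:markov}. The same convention applies to the phrase ``for
large~$n$''.

\subsection{Definitions and setting}

A \emph{factorization} is a pair of real matrices with $A=BC$. The inner
dimension is arbitrary.

\begin{definition}\label{def:memory}
Let $d\in\bbN_0$. A \emph{generator with $d$ registers} consists of independent
centered Gaussian vectors $S_0\in\bbR^d$ and $Z_1,\ldots,Z_n$, the latter of any
finite dimensions, together with deterministic linear maps
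$\Phi_1,\ldots,\Phi_n$. Its output $Y\in\bbR^n$ is defined by
\[
  (S_t,Y_t)=\Phi_t(S_{t-1},Z_t)\in\bbR^d\times\bbR,\qquad t=1,\ldots,n.
\]
A factorization $A=BC$ has \emph{memory $d$} if $BB^\top$ is the covariance
matrix of the output of such a generator.
\end{definition}

\begin{remark}\label{rmk:model}
The maps $\Phi_t$ may depend on $t$ and $n$ in any way, so tree, buffered
Toeplitz and binning mechanisms are all covered. To run~\eqref{eq:mechanism},
one further register holds the true running sum. Conversely, a linear streaming
implementation of~\eqref{eq:mechanism} that mixes data and noise in its
registers becomes a generator on the input $x=0$. The model does not cover
nonlinear encodings of the state, or the recomputation of old random numbers
from a pseudorandom seed.
\end{remark}

\begin{definition}
With infima over all factorizations of memory $d$, set
\[
  \gamma_2(n,d):=\inf\|B\|_{\row}\|C\|_{\col},\qquad
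  \gamma_{\Fr}(n,d):=\inf n^{-1/2}\|B\|_{\Fr}\|C\|_{\col}.
\]
\end{definition}

Both quantities are non-increasing in $d$. Every factorization has memory $n$,
because $S_0$ can hold the entire output. Thus $\gamma_2(A)=\gamma_2(n,n)$, and
$\gamma_{\Fr}(A):=\gamma_{\Fr}(n,n)$ is the unrestricted mean square optimum.
Our lower bounds concern the smaller quantity
\begin{equation}\label{eq:E}
  \cE(B,C):=\frac{\|B\|_{\Fr}\|C\|_{\Fr}}{n}
  \le n^{-1/2}\|B\|_{\Fr}\|C\|_{\col}\le\|B\|_{\row}\|C\|_{\col}.
\end{equation}
They use the memory only through the following standard fact from the theory of
time-varying linear systems, cf.~\cite{DV}.

\begin{lemma}\label{lma:rank}
If $A=BC$ has memory $d$ and $\Sigma:=BB^\top$, then for every $t$ the submatrix
$(\Sigma_{ij})_{i\le t\le j}$ has rank at most $d+1$.
\end{lemma}

\begin{proof}
For $j>t$, the output $Y_j$ is the sum of $\langle c_j,S_t\rangle$, for some
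$c_j\in\bbR^d$, and a linear function of $Z_{t+1},\ldots,Z_j$. The second
summand is independent of $Y_1,\ldots,Y_t$. Hence
$\Sigma_{ij}=\langle c_j,\bbE[Y_iS_t]\rangle$ for $i\le t<j$, and these columns
span a space of dimension at most~$d$. The column $j=t$ adds at most one
dimension.
\end{proof}


\section{Lower bounds for factorizations with limited memory}\label{sec:lower}

\subsection{Comparison with the polar decomposition}

Write
\[
  A=KU,\qquad K:=(AA^\top)^{1/2},\qquad \nu_n:=\tfrac1n\tr K,
\]
where $U$ is orthogonal. By Lemma~\ref{lma:trace},
$\nu_n=\lambda_n/\pi+\cO(\ell/n)$. The inequality $\cE(B,C)\ge\nu_n$ is the usual
trace norm bound, see e.g.~\cite{HUU,MNT}. We need it with its remainder term.

\begin{lemma}\label{lma:defect}
Let $A=BC$ with $\|B\|_{\Fr}=\|C\|_{\Fr}$. Put $\cE:=\cE(B,C)$ and
$R:=B-UC^\top$. Then
\[
  \|B\|_{\Fr}^2=n\cE,\qquad \|R\|_{\Fr}^2=2n(\cE-\nu_n),\qquad
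  BB^\top-K=BR^\top .
\]
\end{lemma}

\begin{proof}
The first identity is the definition of $\cE$. We have $BCU^\top=AU^\top=K$.
This gives the third identity, and also
$\|R\|_{\Fr}^2=\|B\|_{\Fr}^2+\|C\|_{\Fr}^2-2\tr K$.
\end{proof}

Replacing $(B,C)$ by $(cB,C/c)$ changes neither $\cE$ nor the memory, so the
normalization in the lemma costs nothing. The next proposition turns any family
of polynomials into a lower bound for $\cE-\nu_n$.

\begin{proposition}\label{prop:test}
Let $d,m,N$ be integers with $d\ge0$, $1\le m\le n/2$ and $N\ge d+3$. Let
$p_k(z)=\sum_{u=0}^{m-1}p_{k,u}z^u$, $1\le k\le N-1$, be real polynomials with
$p_k(1)=0$, and write $p:=(p_1,\ldots,p_{N-1})^\top$. Suppose that
\begin{equation}\label{eq:symbol}
  \|p(z)\|^2\le\Lambda_1,\qquad \|p(z)-p(\bar z)\|^2\le\Lambda_2,
  \qquad |z|=1.
\end{equation}
Define
\begin{align*}
  \Psi&:=\frac1\pi\int_0^1\frac{p(z)p(z)^\top}{\sqrt z\,(1-z)}\dd z,\\
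  \eta&:=\frac{2N}{m}\Bigl(\max_k\sum_u u|p_{k,u}|\Bigr)
        \Bigl(\max_k\sum_u|p_{k,u}|\Bigr),
\end{align*}
and let $s_j(\Psi)$ be the sum of the $j$ smallest eigenvalues of $\Psi$. Then
every factorization of memory $d$ satisfies, with $\cE:=\cE(B,C)$,
\[
  \Bigl(1-\frac{2m}{n}\Bigr)\bigl(s_{N-d-2}(\Psi)-N\eta\bigr)_+
  \le\sqrt{2\Lambda_1\Lambda_2\,\cE(\cE-\nu_n)} .
\]
\end{proposition}

\begin{proof}
Normalize $(B,C)$ and define $R$ as in Lemma~\ref{lma:defect}. For
$m\le t\le n-m$, define $F_t,G_t\in\bbR^{n\times(N-1)}$ by
\[
  (F_t)_{t-u,k}=(G_t)_{t+u,k}=p_{k,u},\qquad 0\le u<m,
\]
with all other entries zero.

\textbf{Step 1: testing the matrix $K$.}
Let $g$ and $Q_{ij}=K_{ij}-g(j-i)$ be as in Lemma~\ref{lma:K}. Since
$\sum_up_{k,u}=0$, the integral formula for $g$ gives
$\sum_{u,u'}p_{k,u}p_{k',u'}\,g(u+u')=\Psi_{kk'}$. For the same reason we may
subtract from $Q_{t-u,t+u'}$ a term which does not depend on $u$, so that
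\[
  (F_t^\top KG_t-\Psi)_{kk'}
  =\sum_{u,u'}p_{k,u}p_{k',u'}\bigl(Q_{t-u,t+u'}-Q_{t,t+u'}\bigr).
\]
By Lemma~\ref{lma:K} the bracket has modulus at most $2u/m$. Each entry is
therefore at most $\eta/N$ in modulus, and
\begin{equation}\label{eq:KPsi}
  \|F_t^\top KG_t-\Psi\|\le\eta .
\end{equation}

\textbf{Step 2: using the memory.}
The matrix $F_t$ is supported on the rows $i\le t$, and $G_t$ on the rows
$j\ge t$. By Lemma~\ref{lma:rank}, the kernel of $F_t^\top BB^\top G_t$ contains
$N-d-2$ orthonormal vectors. If $y$ is one of them, then $B^\top F_ty$ and
$B^\top G_ty$ are orthogonal, and hence
$\|B^\top F_ty\|\le\|B^\top(F_t-G_t)y\|$. Using $K=BB^\top-BR^\top$ we find
\[
  y^\top F_t^\top KG_ty=-\langle B^\top F_ty,R^\top G_ty\rangle
  \le\|B^\top(F_t-G_t)y\|\,\|R^\top G_ty\| .
\]
We sum over the $N-d-2$ vectors. By Ky Fan's minimum principle, the sum of the
numbers $y^\top\Psi y$ is at least $s_{N-d-2}(\Psi)$. With~\eqref{eq:KPsi} and
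the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:onecut}
  \bigl(s_{N-d-2}(\Psi)-N\eta\bigr)_+
  \le\|B^\top(F_t-G_t)\|_{\Fr}\,\|R^\top G_t\|_{\Fr}.
\end{equation}

\textbf{Step 3: averaging over $t$.}
Extend a vector $c\in\bbR^n$ by zero to $\bbZ$ and put $c(z):=\sum_tc_tz^t$. On
the unit circle, the sequences $t\mapsto\sum_up_{k,u}c_{t-u}$ and
$t\mapsto\sum_up_{k,u}c_{t+u}$ have the transforms $p_k(z)c(z)$ and
$p_k(\bar z)c(z)$. We apply Parseval's identity and~\eqref{eq:symbol} to each
column of $B$ and of $R$, and obtain
\[
  \sum_t\|B^\top(F_t-G_t)\|_{\Fr}^2\le\Lambda_2\,n\cE,\qquad
  \sum_t\|R^\top G_t\|_{\Fr}^2\le2\Lambda_1\,n(\cE-\nu_n).
\]
Now sum~\eqref{eq:onecut} over the $n-2m+1$ values of $t$, apply the
Cauchy--Schwarz inequality, and divide by~$n$.
\end{proof}

\subsection{Cardinal functions as test vectors}

Proposition~\ref{prop:test} calls for polynomials that are nearly orthogonal on
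$(0,1)$ and as small as possible on the unit circle. We take truncations of the
sinc cardinal functions~\cite{Stenger} in a logarithmic variable. The number
$\sinc(\zeta-k)$ is the $k$-th Fourier coefficient of
$\xi\mapsto e^{\ii\zeta\xi}$ on $(-\pi,\pi)$. Thus, for all $\zeta\in\bbC$, we
have $|\sinc'\zeta|\le\pi e^{\pi|\Im\zeta|}$ and, by Parseval's identity,
\begin{equation}\label{eq:parseval}
\begin{split}
  \sum_{k\in\bbZ}|\sinc(\zeta-k)|^2&=\shc(2\pi\Im\zeta),\\
  \sum_{k\in\bbZ}|\sinc(\zeta-k)-\sinc(\bar\zeta-k)|^2
  &=2\bigl(\shc(2\pi\Im\zeta)-1\bigr).
\end{split}
\end{equation}

\begin{lemma}\label{lma:cardinal}
Let $n$ be large and let $N$ be an integer with $2\le N\le2\ell^{4/3}$. Put
$m:=\lfloor n/\ell\rfloor$, $h:=(\ell-\sqrt\ell)/N$ and $x:=\pi^2/h$. There are
real polynomials $p_1,\ldots,p_{N-1}$ of degree less than $m$, vanishing at~$1$,
such that, in the notation of Proposition~\ref{prop:test}:
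\begin{enumerate}
\item\label{it:c1} \eqref{eq:symbol} holds with $\Lambda_1=(1+\ell^{-1})\shc x$
and $\Lambda_2=2(1+\ell^{-1})(\shc x-1)$;
\item\label{it:c2} $\eta\le e^{-\sqrt\ell/2}$;
\item\label{it:c3} $s_j(\Psi)\ge\frac h\pi(j-\log N)-\frac1n$ for
$1\le j\le N-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\ell^{-1}\le x\lesssim\ell^{1/3}$. Let $a:=(e^{Nh}-1)^{-1}$, so that
$e^{\sqrt\ell}/n\le a\le1$ and $am\ge e^{\sqrt\ell}/(2\ell)$. For $|z|<1+a$ and
$1\le k\le N-1$, define
\[
  \zeta(z):=\frac1h\log\frac{1+a-z}{a},\qquad
  \varphi_k(z):=\sinc(\zeta(z)-k)=\sum_{u\ge0}\varphi_{k,u}z^u,
\]
using the principal branch. Since $1+a-z$ has positive real part,
$2\pi|\Im\zeta(z)|\le x$. The coefficients $\varphi_{k,u}$ are real. Moreover
$\zeta(0)=N$ and $\zeta(1)=0$, so $\varphi_k(1)=0$.

We have $|\varphi_k'(z)|\le xe^{x/2}|1+a-z|^{-1}$. On the circle $|z|=1+a/2$ it
holds that $|1+a-z|\gtrsim a+|\arg z|$, and the mean of $|1+a-z|^{-1}$ is thus
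$\cO(\ell)$. Cauchy's formula for $\varphi_k'$ yields
\begin{equation}\label{eq:coeff}
  u|\varphi_{k,u}|\le H(1+a/2)^{-u},\quad u\ge1,
  \qquad\text{where } H=e^{\cO(\ell^{1/3})}.
\end{equation}
Set $p_k(z):=\sum_{u=1}^{m-1}\varphi_{k,u}(z^u-1)$. As $\varphi_k(1)=0$, we get,
for large $n$,
\begin{equation}\label{eq:trunc-poly}
  \max_{|z|\le1}|\varphi_k(z)-p_k(z)|\le2\sum_{u\ge m}|\varphi_{k,u}|
  \le6Ha^{-1}e^{-am/3}\le n^{-2}.
\end{equation}

\textbf{Proof of~\ref{it:c1}:}
By~\eqref{eq:parseval}, the vector $\varphi=(\varphi_k)_k$
satisfies~\eqref{eq:symbol} with the constants $\shc x\ge1$ and
$2(\shc x-1)\ge\ell^{-2}/3$. By~\eqref{eq:trunc-poly}, passing from $\varphi$ to
$p$ changes each of the two norms by at most $2\sqrt N n^{-2}$. The factor
$1+\ell^{-1}$ absorbs this change.

\textbf{Proof of~\ref{it:c2}:}
From~\eqref{eq:coeff} we obtain $\sum_uu|p_{k,u}|\lesssim H/a$ and
$\sum_u|p_{k,u}|\lesssim H\ell$. Therefore
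$\eta\lesssim NH^2\ell/(am)\le e^{-\sqrt\ell+\cO(\ell^{1/3})}$.

\textbf{Proof of~\ref{it:c3}:}
We use a trace argument of the kind found in~\cite{Landau}. Since
$\sqrt z(1-z)\le1+a-z$ on $(0,1)$,
\[
  \Psi\succeq\Psi':=\frac1\pi\int_0^1\frac{p(z)p(z)^\top}{1+a-z}\dd z .
\]
The functions $\sinc(\,\cdot-k)$ are orthonormal in $L^2(\bbR)$. The
substitution $y=\zeta(z)$ therefore gives
\[
  \frac1\pi\int_0^1\frac{\varphi(z)\varphi(z)^\top}{1+a-z}\dd z
  =\frac h\pi(I-\Xi),
\]
where $\Xi\succeq0$ is the Gram matrix of these functions on
$\bbR\setminus[0,N]$. From $\sinc^2y\le(\pi y)^{-2}$ we get
$\tr\Xi\le2\pi^{-2}\sum_{k<N}k^{-1}\le\log N$. Hence
$s_j(I-\Xi)\ge j-\log N$. Finally, $|\varphi_k|\le1$ on $[0,1]$, so
by~\eqref{eq:trunc-poly} the entries of $\Psi'-\frac h\pi(I-\Xi)$ are
$\cO(\ell n^{-2})$. This perturbation changes $s_j$ by
$\cO(N^2\ell n^{-2})$, which is at most $1/n$ for large~$n$.
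\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
Let $n$ be large, let $A=BC$ have memory $d$, and put $\cE:=\cE(B,C)$. For every
integer $N$ with $2\le N\le2\ell^{4/3}$,
\[
  \cE(\cE-\nu_n)\ge\frac{2\,(N-d-3-\log N)_+^2}{\sinh x\,(\sinh x-x)},
  \qquad x:=\frac{\pi^2N}{\ell-\sqrt\ell}.
\]
\end{theorem}

\begin{proof}
Since $\cE\ge\nu_n$, we may assume that $N>d+3+\log N$. Insert the polynomials of
Lemma~\ref{lma:cardinal} into Proposition~\ref{prop:test}. As
$h\gtrsim\ell^{-1/3}$, we have $n^{-1}+N\eta\le h/\pi=\pi/x$ for large $n$.
Hence
\[
  \Bigl(1-\frac2\ell\Bigr)\frac\pi x\,(N-d-3-\log N)
  \le2\Bigl(1+\frac1\ell\Bigr)\sqrt{\shc x\,(\shc x-1)\,\cE(\cE-\nu_n)} .
\]
Square both sides and use $\pi^2/4>2$.
\end{proof}

\begin{corollary}\label{cor:lower}
There is an absolute constant $c\in(0,1)$ such that, for large $n$, every
factorization of memory $d$ satisfies:
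\begin{enumerate}
\item\label{it:l1} $\cE(B,C)\ge\nu_n+c\,\ell\,e^{-2\pi^2d/\ell}$ if
$d\le\ell^{4/3}$;
\item\label{it:l2} $\cE(B,C)\ge c\,\ell^2/(d+1)$ if $d\le\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
For~\ref{it:l1}, choose $N=d+\lceil\ell\rceil$. Then $N-d-3-\log N\ge\ell/2$ and
$x=\pi^2d/\ell+\cO(1)$, so Theorem~\ref{thm:lower} gives
$\cE(\cE-\nu_n)\gtrsim\ell^2e^{-2\pi^2d/\ell}$. This proves the claim when
$\cE\le\ell$. When $\cE>\ell$, we have $\cE-\nu_n\ge\ell/2$.

For~\ref{it:l2}, choose $N=2d+12$. Then $N-d-3-\log N\ge N/4$ and
$x\lesssim N/\ell\lesssim1$. Thus $\sinh x\,(\sinh x-x)\lesssim(N/\ell)^4$, and
$\cE^2\gtrsim\ell^4/N^2$.
\end{proof}


\section{Sinc quadrature and exact factorization}\label{sec:sinc}

The fractional kernel with Hurst parameter zero has the representation
\begin{equation}\label{eq:laplace}
  (\pi u)^{-1/2}=\frac1\pi\int_{-\infty}^\infty e^{y/2-ue^y}\dd y,
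  \qquad u>0 .
\end{equation}
Following~\cite[Section~4]{CKP}, we apply a sinc quadrature to this integral.
We fix $h_0>0$ and a step size $h\in(0,h_0]$, and we put $q:=e^{-\pi^2/h}$.

\subsection{The two infinite sinc series}

For $\theta\in\{0,\frac12\}$ let $\rho_{j,\theta}:=e^{(j+\theta)h}$, and define
\[
  k_\theta(u):=\frac h\pi\sum_{j\in\bbZ}\rho_{j,\theta}^{1/2}e^{-\rho_{j,\theta}u},
  \qquad
  r_\theta(z):=\frac h\pi\sum_{j\in\bbZ}\frac{\rho_{j,\theta}^{1/2}}{z+\rho_{j,\theta}} .
\]
Thus $k_0$ is the trapezoidal rule and $k_{1/2}$ the midpoint rule
for~\eqref{eq:laplace}. Both are positive and decreasing on $(0,\infty)$. The
series for the Laplace transform $r_\theta$ converges locally uniformly on
$\bbC\setminus(-\infty,0]$. We also set
\[
  \mu_h:=\sum_{j\in\bbZ}\sech\frac{2\pi^2j}{h},\qquad
  \kappa_h:=\sum_{j\in\bbZ}(-1)^j\sech^2\frac{2\pi^2j}{h}.
\]

The first estimate below is a form of~\cite[Proposition~4.1]{CKP}. The remaining
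statements are what the factorization problem requires in addition.

\begin{proposition}\label{prop:sinc}
Let $\theta\in\{0,\frac12\}$.
\begin{enumerate}
\item\label{it:s1} For all $u>0$, $k_\theta(u)=(1+\cO(q))(\pi u)^{-1/2}$ and
$|k_\theta'(u)|\lesssim u^{-3/2}$.
\item\label{it:s2} For all $0<u_1\le u_2$,
$\pi\int_{u_1}^{u_2}k_\theta(u)^2\dd u=\mu_h\log(u_2/u_1)+\cO(q)$.
\item\label{it:s3} We have $\kappa_h>0$, and $r_0(z)\,r_{1/2}(z)=\kappa_h/z$ on
$\bbC\setminus(-\infty,0]$.
\item\label{it:s4} We have $1\le\mu_h\lesssim1$, $\kappa_h^{-1}\lesssim1$, and
$\mu_h/\kappa_h=1+4q^2+\cO(q^4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Proof of~\ref{it:s1} and~\ref{it:s2}:}
We can write $k_\theta(u)=(\pi u)^{-1/2}P(\log u+\theta h)$ with the continuous
$h$-periodic function
\[
  P(y):=\frac{h}{\sqrt\pi}\sum_{j\in\bbZ}\exp\Bigl(\frac{y+jh}{2}-e^{y+jh}\Bigr).
\]
Its $j$-th Fourier coefficient is $\pi^{-1/2}\Gamma(\frac12-2\pi\ii j/h)$. The
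squared modulus of this number is $\sech(2\pi^2j/h)\le2q^{2|j|}$. It follows that
$|P-1|\lesssim q$ and $|P'|\lesssim q/h\lesssim1$, which gives~\ref{it:s1}. By
Parseval's identity, $P^2$ has mean $\mu_h$. So $P^2-\mu_h$ is periodic, has mean
zero and is $\cO(q)$. Its integral over any interval is then $\cO(qh)$, and the
substitution $y=\log u$ gives~\ref{it:s2}.

\textbf{Proof of~\ref{it:s3}:}
Consider the meromorphic function
\[
  f(y):=\frac{h}{2\pi}\sum_{j\in\bbZ}\sech\frac{y-jh}{2}.
\]
For $|\Im y|<\pi$ we have $e^{y/2}r_\theta(e^y)=f(y-\theta h)$. The function $f$
is even, has period~$h$, and satisfies $f(y+2\pi\ii)=-f(y)$. Its poles are simple
and lie at $\pi\ii+\mathcal L$, where $\mathcal L:=h\bbZ+2\pi\ii\bbZ$. The three
symmetries give
\[
  f(\tfrac h2+\pi\ii)=f(-\tfrac h2-\pi\ii)=f(\tfrac h2-\pi\ii)
  =-f(\tfrac h2+\pi\ii),
\]
so $f$ vanishes on $\frac h2+\pi\ii+\mathcal L$. In the product
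$f(y)f(y-\frac h2)$, each pole of one factor is thus cancelled by a zero of the
other. The product is entire and $\mathcal L$-periodic, hence constant. The
constant is positive because $f>0$ on $\bbR$. The $j$-th Fourier coefficient of
$f|_{\bbR}$ is $\sech(2\pi^2j/h)$, and averaging the product over a real period
shows that the constant is~$\kappa_h$.

\textbf{Proof of~\ref{it:s4}:}
The defining series give $\mu_h\ge1$, $\mu_h=1+4q^2+\cO(q^4)$ and
$\kappa_h=1+\cO(q^4)$. The function $h\mapsto\kappa_h$ is continuous, positive,
and tends to $1$ as $h\to0$. It is therefore bounded away from zero on
$(0,h_0]$.
\end{proof}

\begin{remark}
Up to scaling, $f$ is Jacobi's function $\operatorname{dn}$, and~\ref{it:s3} is
the classical identity $\operatorname{dn}(u)\operatorname{dn}(u+\mathrm K)=k'$.
The use of elliptic functions to approximate the square root goes back to
Zolotarev, see~\cite{Akhiezer}. For us, the point is that the convolution
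$k_0*k_{1/2}$ is exactly constant. By~\ref{it:s2} and~\ref{it:s4}, the relative
cost of using this pair is of order $q^2$, although the pointwise error is of
order~$q$.
\end{remark}

\subsection{Error of the truncated series}

For $0<\rho_-<\rho_+$, write $\rho_j:=e^{jh}$ and
\begin{equation}\label{eq:rhat}
  \cJ:=\{j\in\bbZ:\rho_-<\rho_j\le\rho_+\},\qquad
  \widehat r(z):=\frac h\pi\sum_{j\in\cJ}\frac{\rho_j^{1/2}}{z+\rho_j}.
\end{equation}
Sinc quadrature for fractional powers of accretive operators was analyzed
in~\cite{BLP}. We need a multiplicative error bound, so that the approximation
can be inverted.

\begin{lemma}\label{lma:trunc}
Let $M$ be an invertible real matrix with $M+M^\top\succeq0$. Then
$\widehat r(M)=r_0(M)(I-E)$ for a matrix $E$ with
\[
  \|E\|\lesssim\bigl(\rho_-\|M^{-1}\|\bigr)^{1/2}+\bigl(\|M\|/\rho_+\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $\rho>0$ and every vector $y$ we have
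$\|(M+\rho)y\|^2\ge\|My\|^2+\rho^2\|y\|^2$. So the spectrum of $M$ avoids
$(-\infty,0]$, and
\begin{equation}\label{eq:resolvent}
\begin{split}
  \|(M+\rho)^{-1}\|&\le\min\{\rho^{-1},\|M^{-1}\|\},\\
  \|M(M+\rho)^{-1}\|&\le\min\{1,\|M\|/\rho\}.
\end{split}
\end{equation}
For every $c>0$, summing geometric series gives
\begin{equation}\label{eq:geometric}
  h\sum_{\rho_{j,\theta}\le c}\rho_{j,\theta}^{1/2}\lesssim c^{1/2},\qquad
  h\sum_{\rho_{j,\theta}>c}\rho_{j,\theta}^{-1/2}\lesssim c^{-1/2}.
\end{equation}
We split the series for $r_{1/2}$ at $c=\|M^{-1}\|^{-1}$ and at $c=\|M\|$,
respectively, and obtain
\[
  \|r_{1/2}(M)\|\lesssim\|M^{-1}\|^{1/2},\qquad
  \|Mr_{1/2}(M)\|\lesssim\|M\|^{1/2}.
\]
Write $r_0-\widehat r=r_-+r_+$, where $r_-$ collects the nodes $\rho_j\le\rho_-$
and $r_+$ the nodes $\rho_j>\rho_+$. By~\eqref{eq:resolvent}
and~\eqref{eq:geometric}, $\|Mr_-(M)\|\lesssim\rho_-^{1/2}$ and
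$\|r_+(M)\|\lesssim\rho_+^{-1/2}$. Proposition~\ref{prop:sinc}\ref{it:s3} shows
that $r_0(M)^{-1}=\kappa_h^{-1}Mr_{1/2}(M)$. Hence the claim holds with
\[
  E:=\kappa_h^{-1}\bigl[r_{1/2}(M)\cdot Mr_-(M)+Mr_{1/2}(M)\cdot r_+(M)\bigr].
  \qedhere
\]
\end{proof}


\section{Markovian approximations for continual counting}\label{sec:markov}

\subsection{The sinc-Markovian mechanism}

Each quadrature node gives one Ornstein--Uhlenbeck factor, as
in~\cite[Proposition~5.1]{CKP}. We advance these factors by the implicit Euler
method, with step sizes $w_t$ that shrink toward both ends of the stream. We also
weight the innovations by numbers $v_t$ close to one. A diagonal rescaling of
this kind was used on the uniform mesh in~\cite{HKU}.

\begin{assumption}\label{ass:mech}
Let $\beta>0$ be fixed, let $n$ be large, and let $d$ be an integer with
$\beta\ell\le d\le\ell^{4/3}$.
\begin{enumerate}
\item The quadrature parameters are
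\[
  h:=\frac{\ell+9\log\ell}{d}\le h_0:=\frac2\beta,\qquad
  \rho_-:=\ell^{-4},\qquad\rho_+:=n\ell^5 .
\]
\item With $\omega:=(\frac\pi2-\frac2\ell)/n$ and
$\alpha_t:=\frac1\ell+(t-\frac12)\omega$, we set, for $1\le t\le n$,
\[
  w_t:=\sin\omega\,\sin2\alpha_t,\qquad
  \psi_t:=\log\tan\alpha_t,\qquad
  v_t:=e^{-\psi_t/(2\lambda_n)}.
\]
\item With $W:=\diag(w_t)$, $V:=\diag(v_t)$, $D:=A^{-1}$ and $\widehat r$ as
in~\eqref{eq:rhat},
\[
  M:=W^{-1/2}DW^{-1/2},\qquad B:=W^{-1/2}\,\widehat r(M)\,V,\qquad C:=B^{-1}A .
\]
\end{enumerate}
\end{assumption}

The matrix $B$ is lower triangular with positive diagonal. So $C$ is well defined
and lower triangular as well.

\begin{proposition}\label{prop:generator}
Under Assumption~\ref{ass:mech}, the factorization $A=BC$ has memory~$d$. For a
standard Gaussian vector $Z\in\bbR^n$, the noise $Y=BZ$ is given by $S^j_0=0$ and
\begin{equation}\label{eq:recursion}
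  S^j_t=\frac{S^j_{t-1}+\sqrt{w_t}\,v_tZ_t}{1+\rho_jw_t},\quad j\in\cJ,
  \qquad
  Y_t=\frac h\pi\sum_{j\in\cJ}\rho_j^{1/2}S^j_t .
\end{equation}
\end{proposition}

\begin{proof}
Since $\log(\rho_+/\rho_-)=dh$, the set $\cJ$ has exactly $d$ elements. We have
$(Dy)_t=y_t-y_{t-1}$ with $y_0:=0$, so the recursion says that
$(D+\rho_jW)S^j=W^{1/2}VZ$. It remains to note that
$(M+\rho)^{-1}=W^{1/2}(D+\rho W)^{-1}W^{1/2}$.
\end{proof}

Each step of~\eqref{eq:recursion} uses one Gaussian sample and $\cO(d)$
arithmetic operations.

\subsection{Row and column norms}

Let $\xi_1,\ldots,\xi_n$ be independent exponential random variables with mean
one. For $s\le t$, put
\[
  T_{t,s}:=\sum_{i=s}^tw_i\xi_i,\qquad \tau_{t,s}:=\sum_{i=s}^tw_i .
\]
The $(t,s)$ entry of $(D+\rho W)^{-1}$ is
$\prod_{i=s}^t(1+\rho w_i)^{-1}=\bbE[e^{-\rho T_{t,s}}]$. Summing over the nodes,
we find
\begin{equation}\label{eq:entries}
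  r_\theta(M)_{ts}=\sqrt{w_tw_s}\;\bbE[k_\theta(T_{t,s})],\qquad s\le t .
\end{equation}
We therefore study the numbers
$a^\theta_{t,s}:=w_s\bigl(\bbE[k_\theta(T_{t,s})]\bigr)^2$. All angles $\alpha_t$
lie in $[\frac1\ell,\frac\pi2-\frac1\ell]$. On this interval the derivatives of
$\log\tan\alpha$ and $\log\sin2\alpha$ are $\cO(\ell)$, and thus
\begin{equation}\label{eq:mesh}
  |\psi_t|\le\log\ell,\qquad
  |\psi_t-\psi_s|+\Bigl|\log\frac{w_t}{w_s}\Bigr|\lesssim\frac{\ell\,|t-s|}{n}.
\end{equation}
We will also use Watson's expansion~\cite{Watson} of the Landau constants. With
$b_j$ as in~\eqref{eq:sqrt}, it states that
\begin{equation}\label{eq:watson}
  \pi\sum_{j=0}^{J-1}b_j^2=\log J+\gE+\log16+\cO(J^{-1}).
\end{equation}

\begin{lemma}\label{lma:rows}
Under Assumption~\ref{ass:mech}, for $\theta\in\{0,\frac12\}$ and
$1\le s\le t\le n$, we have $a^\theta_{t,s}\lesssim(t-s+1)^{-1}$ and
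\[
  \pi\sum_{s=1}^ta^\theta_{t,s}\le\mu_h(\lambda_n+\psi_t)+\cO(q\log\ell+\ell^{-1}).
\]
\end{lemma}

\begin{proof}
Write $m:=t-s+1$ and $\tau:=\tau_{t,s}$. The sequence $(w_i)$ is positive and
concave, so Lemma~\ref{lma:aux} gives $w_s\le3\tau/m$ and
$\bbE|(T_{t,s}/\tau)^{-1/2}-1|\lesssim m^{-1/3}$. By
Proposition~\ref{prop:sinc}\ref{it:s1}, we have
$k_\theta(\tau)\lesssim\tau^{-1/2}$ and
$|k_\theta(u)-k_\theta(\tau)|\lesssim|u^{-1/2}-\tau^{-1/2}|$. Consequently,
\begin{equation}\label{eq:lln}
  a^\theta_{t,s}=w_sk_\theta(\tau_{t,s})^2+\cO(m^{-4/3})\lesssim m^{-1}.
\end{equation}
Let $J:=\lceil\ell^3\rceil$. If $t\le J$, the sum is $\cO(\log\ell)$, and the
claim holds because $\lambda_n+\psi_t\ge\ell/2$. From now on let $t>J$.

\textbf{Short lags, $m\le J$:}
By~\eqref{eq:mesh}, $w_i=(1+\cO(\ell^4/n))w_t$ for $s\le i\le t$. The sum
$\xi_s+\dots+\xi_t$ has a gamma distribution, and
\[
  \bbE\bigl[(\pi(\xi_s+\dots+\xi_t))^{-1/2}\bigr]
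  =\frac{\Gamma(m-\frac12)}{\sqrt\pi\,\Gamma(m)}=b_{m-1}.
\]
Proposition~\ref{prop:sinc}\ref{it:s1} now gives
$a^\theta_{t,s}\le(1+\cO(q+\ell^4/n))\,b_{m-1}^2$. By~\eqref{eq:watson},
\begin{equation}\label{eq:short}
  \pi\sum_{s=t-J+1}^ta^\theta_{t,s}\le\log J+\gE+\log16+\cO(q\log\ell+\ell^{-1}).
\end{equation}

\textbf{Long lags, $m>J$:}
Since $k_\theta$ is decreasing and $w_s=\tau_{t,s}-\tau_{t,s+1}$, the number
$w_sk_\theta(\tau_{t,s})^2$ is at most the integral of $k_\theta^2$ over
$[\tau_{t,s+1},\tau_{t,s}]$. The error terms in~\eqref{eq:lln} add up to
$\cO(J^{-1/3})=\cO(\ell^{-1})$. Moreover,
$\tau_{t,t-J+1}=(1+\cO(\ell^4/n))Jw_t$. Hence, by
Proposition~\ref{prop:sinc}\ref{it:s2},
\begin{equation}\label{eq:long}
  \pi\sum_{s=1}^{t-J}a^\theta_{t,s}
  \le\mu_h\log\frac{\tau_{t,1}}{Jw_t}+\cO(q+\ell^{-1}).
\end{equation}

\textbf{The mesh:}
We have $w_i=\sin^2(\alpha_i+\frac\omega2)-\sin^2(\alpha_i-\frac\omega2)$, so the
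sum $\tau_{t,1}$ telescopes and
\[
  \frac{\tau_{t,1}}{w_t}
  \le\frac{\sin^2(\alpha_t+\frac\omega2)}{2\sin\omega\,\sin\alpha_t\cos\alpha_t}
  =\bigl(1+\cO(\ell^{-1})\bigr)\,\frac n\pi\,\tan\alpha_t .
\]
Insert this into~\eqref{eq:long}, add~\eqref{eq:short}, and use $\mu_h\ge1$.
\end{proof}

On this mesh, the term $\psi_t$ enters the row norms and the column norms with
opposite signs. The weights $v_t$ remove it from both.

\begin{proposition}\label{prop:balanced}
Under Assumption~\ref{ass:mech}, for $\theta\in\{0,\frac12\}$ and $1\le t\le n$,
\[
  \pi\sum_{s=1}^ta^\theta_{t,s}v_s^2\le\mu_h\lambda_n+\cO(q\log\ell+\eps_n).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:mesh}, $v_t^2\le2$ and, with $m=t-s+1$,
\[
  |v_s^2-v_t^2|\lesssim\ell^{-1}\min\{\ell m/n,\log\ell\}.
\]
We use $a^\theta_{t,s}\lesssim m^{-1}$ and split the sum at $m=n/\ell$. This
gives
\[
  \sum_{s=1}^ta^\theta_{t,s}|v_s^2-v_t^2|
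  \lesssim\frac{1+(\log\ell)^2}{\ell}\lesssim\eps_n .
\]
The claim follows from Lemma~\ref{lma:rows}, because with $y:=\psi_t/\lambda_n$
we have $v_t^2(\lambda_n+\psi_t)=\lambda_ne^{-y}(1+y)\le\lambda_n$.
\end{proof}

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass:mech},
\begin{equation}\label{eq:upper1}
  \|B\|_{\row}\|C\|_{\col}
  \le\frac{\mu_h}{\kappa_h}\,\frac{\lambda_n}{\pi}+\cO(q\log\ell+\eps_n).
\end{equation}
In particular,
\begin{equation}\label{eq:upper2}
  \|B\|_{\row}\|C\|_{\col}
  \le\frac{\lambda_n}{\pi}+\cO\bigl(\ell\,e^{-2\pi^2d/\ell}+\eps_n\bigr).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: the infinite series.}
Put
\[
  B^\circ:=W^{-1/2}r_0(M)V,\qquad
  C^\circ:=\kappa_h^{-1}V^{-1}r_{1/2}(M)W^{-1/2}.
\]
By Proposition~\ref{prop:sinc}\ref{it:s3},
$B^\circ C^\circ=W^{-1/2}M^{-1}W^{-1/2}=A$. By~\eqref{eq:entries}, row $t$ of
$B^\circ$ has the squared norm $\sum_{s\le t}a^0_{t,s}v_s^2$.

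For the columns, write $t':=n+1-t$. Then $\alpha_{t'}=\frac\pi2-\alpha_t$, so
$w_{t'}=w_t$ and $v_{t'}=v_t^{-1}$, and $T_{t,s}$ has the law of $T_{s',t'}$.
Column $s$ of $\kappa_hC^\circ$ therefore has the squared norm
\[
  \sum_{t=s}^nv_t^{-2}w_t\bigl(\bbE[k_{1/2}(T_{t,s})]\bigr)^2
  =\sum_{t'=1}^{s'}a^{1/2}_{s',t'}\,v_{t'}^2 .
\]
By Proposition~\ref{prop:balanced}, the pair $(B^\circ,C^\circ)$
satisfies~\eqref{eq:upper1}.

\textbf{Step 2: truncation.}
The matrix $I-D$ is a shift, of norm at most one. Thus $D+D^\top\succeq0$ and
$M+M^\top\succeq0$. Furthermore,
\[
  \|M\|\le\frac{2}{\min_tw_t}\lesssim n\ell,\qquad
  \|M^{-1}\|\le\|W^{1/2}AW^{1/2}\|_{\Fr}\le\tau_{n,1}\le1 .
\]
Lemma~\ref{lma:trunc} gives $B=B^\circ(I-E')$, where $E':=V^{-1}EV$ satisfies
$\|E'\|\lesssim\ell^{-2}$. Then $C=(I-E')^{-1}C^\circ$, and
\[
  \|B\|_{\row}\|C\|_{\col}
  \le\frac{1+\|E'\|}{1-\|E'\|}\,\|B^\circ\|_{\row}\|C^\circ\|_{\col}.
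\]
The extra factor contributes $\cO(\ell^{-1})$, which proves~\eqref{eq:upper1}.

\textbf{Step 3: the bound in terms of $d$.}
We have $\mu_h/\kappa_h=1+\cO(q^2)$ and $2q\log\ell\le\ell q^2+\eps_n$. Since
$d\le\ell^{4/3}$, we also have
$q^2=e^{-2\pi^2d/(\ell+9\log\ell)}\le2e^{-2\pi^2d/\ell}$ for large $n$. This
gives~\eqref{eq:upper2}.
\end{proof}

\subsection{Optimal error and the memory threshold}

We can now combine the two bounds and prove~\eqref{eq:intro-main}. Recall that
$\ell=\log n$, $\lambda_n=\ell+\gE+\log(16/\pi)$ and $\eps_n=(\log\ell)^2/\ell$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{it:m1} There are absolute constants $c>0$ and $n_0$ such that, for
all $n\ge n_0$ and all $d\in\bbN_0$,
\[
  \gamma_2(n,d)\ge\gamma_{\Fr}(n,d)
  \ge\frac{\lambda_n}{\pi}+c\,\ell\,e^{-2\pi^2d/\ell}-\eps_n .
\]
\item\label{it:m2} For every $\beta>0$ there are constants $c_\beta$ and
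$n_\beta$ such that, for all $n\ge n_\beta$ and all integers $d\ge\beta\ell$,
\[
  \gamma_{\Fr}(n,d)\le\gamma_2(n,d)
  \le\frac{\lambda_n}{\pi}+c_\beta\bigl(\ell\,e^{-2\pi^2d/\ell}+\eps_n\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d_*:=\lfloor\ell^{4/3}\rfloor$, and suppose first that $d\le d_*$. Then
\ref{it:m1} follows from~\eqref{eq:E}, Corollary~\ref{cor:lower}\ref{it:l1} and
Lemma~\ref{lma:trace}. Part~\ref{it:m2} follows from
Proposition~\ref{prop:generator} and Theorem~\ref{thm:upper}.

For $d\ge d_*$ we have $\ell e^{-2\pi^2d/\ell}=o(\eps_n)$, uniformly in $d$. In
this range \ref{it:m1} follows from $\cE(B,C)\ge\nu_n$, and \ref{it:m2} from
$\gamma_2(n,d)\le\gamma_2(n,d_*)$.
\end{proof}

\begin{corollary}\label{cor:constant}
As $n\to\infty$, both $\gamma_2(A_n)$ and $\gamma_{\Fr}(A_n)$ are equal to
\[
  \frac{\log n}{\pi}+\frac{\gE+\log(16/\pi)}{\pi}
  +\cO\Bigl(\frac{(\log\log n)^2}{\log n}\Bigr).
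\]
\end{corollary}

\begin{proof}
Take $d=n$ and $\beta=1$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $\gamma$ stand for either $\gamma_2$ or $\gamma_{\Fr}$.
\begin{enumerate}
\item\label{it:t1} Let $(d_n)_{n\ge3}$ be a sequence in $\bbN_0$, written as
\[
  d_n=\frac{\log n}{2\pi^2}\,(\log\log n+y_n).
\]
The excess $\gamma(n,d_n)-\gamma(A_n)$ is bounded if and only if $(y_n)$ is
bounded from below. It tends to zero if and only if $y_n\to+\infty$. It tends to
infinity if $y_n\to-\infty$.
\item\label{it:t2} For large $n$, and uniformly in $\delta\in[1/\log n,1]$, the
least $d$ for which $\gamma(n,d)\le(1+\delta)\gamma(A_n)$ is
\[
  \frac{\log n}{2\pi^2}\Bigl(\log\frac1\delta+\cO(1)\Bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} with $\beta=1$ and Corollary~\ref{cor:constant},
\[
  c\,\ell\,e^{-2\pi^2d/\ell}-\cO(\eps_n)\le\gamma(n,d)-\gamma(A_n)
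  \le c_1\ell\,e^{-2\pi^2d/\ell}+\cO(\eps_n).
\]
The left inequality holds for all $d$, and the right one for $d\ge\ell$.

For~\ref{it:t1}, note that $\ell e^{-2\pi^2d_n/\ell}=e^{-y_n}$. If $(y_n)$ is
bounded from below, then $d_n\ge\ell$ for large $n$, so both inequalities apply.

For~\ref{it:t2}, the permitted excess $\delta\gamma(A_n)$ has the order
$\delta\ell\ge1$, which dominates $\eps_n$. The left inequality then forces
$e^{-2\pi^2d/\ell}\lesssim\delta$. The right one shows that
$2\pi^2d/\ell\ge\log(1/\delta)+c'$ is sufficient, for a large absolute constant
$c'\ge2\pi^2$.
\end{proof}

\begin{remark}[Comparison with~\cite{DMPST}]
Lower triangular Toeplitz factorizations cannot improve on~\eqref{eq:sqrt},
see~\cite{DMPST}. By~\eqref{eq:watson} and Corollary~\ref{cor:constant}, their
error therefore exceeds $\gamma_2(A_n)$ by at least
$\pi^{-1}\log\pi-o(1)\approx0.364$, whatever their memory. The time-dependent
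recursion~\eqref{eq:recursion} removes this gap with $\cO(\log n\log\log n)$
registers.
\end{remark}

\begin{remark}[Scope]
The results are asymptotic, and the mechanism needs to know the horizon $n$. We
have determined the rate $2\pi^2$ in~\eqref{eq:intro-main}, but not the best
constant in front of the exponential. For $d=o(\log n)$,
Corollary~\ref{cor:lower}\ref{it:l2} shows that
$\gamma_2(n,d)/\gamma_2(A_n)\to\infty$. We do not claim that this corollary is
sharp in that range.
\end{remark}


\appendix

\section{The polar factor of the counting matrix}\label{app:K}

We have $K=L^{-1/2}$ for $L:=D^\top D$, where $D=A^{-1}$. This matrix acts by
$(Ly)_i=2y_i-y_{i-1}-y_{i+1}$, with the conventions $y_0=0$ and $y_{n+1}=y_n$.
The first lemma is known and accounts for the lower bound in~\eqref{eq:HKU}. We
include its short proof.

\begin{lemma}\label{lma:trace}
We have $\nu_n=\lambda_n/\pi+\cO(\ell/n)$.
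\end{lemma}

\begin{proof}
For $1\le k\le n$ let $\chi_k:=(2k-1)\pi/(4n+2)$. The vector
$(\sin(2\chi_ki))_{i}$ is an eigenvector of $L$ with eigenvalue $4\sin^2\chi_k$.
Hence $\tr K=\sum_k(2\sin\chi_k)^{-1}$. First,
\[
  \sum_{k=1}^n\frac1{2\chi_k}=\frac{2n+1}{\pi}\sum_{k=1}^n\frac1{2k-1}
  =\frac{2n+1}{2\pi}\,(\ell+\gE+\log4)+\cO(1).
\]
Second, $\chi\mapsto1/\sin\chi-1/\chi$ is Lipschitz continuous on
$(0,\frac\pi2]$ and has the integral $\log(4/\pi)$. Comparing the remaining sum
with this integral gives
\[
  \sum_{k=1}^n\Bigl(\frac1{2\sin\chi_k}-\frac1{2\chi_k}\Bigr)
  =\frac{2n+1}{2\pi}\log\frac4\pi+\cO(1).
\]
Add the two expressions and divide by $n$.
\end{proof}

\begin{lemma}\label{lma:K}
For $u\in\bbN_0$ and $1\le i\le j\le n$, define
\[
  g(u):=\frac1\pi\int_0^1\frac{z^u-1}{\sqrt z\,(1-z)}\dd z,\qquad
  Q_{ij}:=K_{ij}-g(j-i).
\]
If $1\le m\le t\le n-m$ and $2\le i\le t\le j\le n$, then
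$|Q_{ij}-Q_{i-1,j}|\le2/m$.
\end{lemma}

\begin{proof}
Let $z\in(0,1)$ and $s:=z^{-1/2}-z^{1/2}$. The sequences $z^{-i}-z^i$ and
$z^i+z^{2n+1-i}$ solve the recurrence $(2+s^2)y_i=y_{i-1}+y_{i+1}$. The first
satisfies the left boundary condition and the second the right one. Their
Wronskian is $(z^{-1}-z)(1+z^{2n+1})$, so that
\[
  \bigl((L+s^2)^{-1}\bigr)_{ij}
  =\frac{(z^{-i}-z^i)(z^j+z^{2n+1-j})}{(z^{-1}-z)(1+z^{2n+1})},\qquad i\le j .
\]
Substituting this into $K=\frac2\pi\int_0^\infty(L+s^2)^{-1}\dd s$ gives
\[
  K_{ij}=\frac1\pi\int_0^1\frac{(z^{-i}-z^i)(z^j+z^{2n+1-j})}{1+z^{2n+1}}\,
  \frac{\mathrm dz}{\sqrt z\,(1-z)} .
\]
The backward difference of $z^{-i}-z^i$ in $i$ is $(1-z)(z^{-i}+z^{i-1})$, and
that of $z^{j-i}$ is $(1-z)z^{j-i}$. Therefore
\[
  Q_{ij}-Q_{i-1,j}=\frac1\pi\int_0^1
  \frac{z^{2n+1-i-j}+z^{i+j-1}+z^{2n+i-j}-z^{2n+1+j-i}}{1+z^{2n+1}}\,
  \frac{\mathrm dz}{\sqrt z}.
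\]
All four exponents in the numerator are at least $m$. The modulus is thus at
most $4/(\pi m)\le2/m$.
\end{proof}


\section{An auxiliary inequality}

\begin{lemma}\label{lma:aux}
Let $w_1,\ldots,w_m$ be a positive concave sequence with sum $\tau$. Let
$\xi_1,\ldots,\xi_m$ be independent exponential random variables with mean one,
and put $X:=\tau^{-1}\sum_iw_i\xi_i$. Then
\[
  \max_iw_i\le\frac{3\tau}{m},\qquad \bbE\bigl|X^{-1/2}-1\bigr|\lesssim m^{-1/3}.
\]
\end{lemma}

\begin{proof}
Let $w_j$ be the largest term. By concavity, the average of the sequence over
each of $\{1,\ldots,j\}$ and $\{j,\ldots,m\}$ is at least $w_j/2$. Hence
$\tau+w_j\ge(m+1)w_j/2$. Together with $\tau\ge w_j$, this gives $3\tau\ge mw_j$.

It follows that $\bbE[X]=1$ and $\operatorname{Var}X=\sum_i(w_i/\tau)^2\le3/m$. On
the event $\{X\ge\frac12\}$ we have $|X^{-1/2}-1|\le|X-1|$, and
$\bbE|X-1|\le(3/m)^{1/2}$. By convexity,
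$\bbE[X^{-3/4}]\le\bbE[\xi_1^{-3/4}]=\Gamma(\frac14)$. The inequalities of
H\"older and Chebyshev then give
\[
  \bbE\bigl[X^{-1/2}\mathbf 1_{\{X<1/2\}}\bigr]
  \le\Gamma(\tfrac14)^{2/3}\,\bbP(X<\tfrac12)^{1/3}\lesssim m^{-1/3}.
  \qedhere
\]
\end{proof}


\end{document}
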